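\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\linm}{\leq_{\mathrm{im}}}
\newcommand{\gem}{\mathrm{Gem}}
\newcommand{\htg}{\widehat{K}_4}
\DeclareMathOperator{\excl}{Excl_{im}}
\tikzset{vx/.style={draw,circle,fill=black,minimum size=4pt,inner sep=0pt}}

\title{Induced minors and well-quasi-ordering:\\ a short proof of the dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced minors of a graph are the graphs that arise from it by deleting vertices and contracting edges. B{\l}asiok, Kami\'nski, Raymond and Trunck proved that excluding a graph $H$ as an induced minor gives a class that is well-quasi-ordered by this relation exactly when $H$ is an induced minor of one of two graphs on five vertices, $\htg$ and the $\gem$.

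We give a short, self-contained proof. Each of the two classes is decomposed by means of a single lemma. For $\htg$, wheels, prisms and the other sparse cases need no classification, because they lose all their $K_4$ minors when one vertex of degree at most three is deleted. For the $\gem$, one argument about connected cutsets covers all 2-connected graphs.
\end{abstract}

\section{Introduction}

A quasi-order is a \emph{well-quasi-order} (\emph{wqo}) if every infinite sequence $a_1,a_2,\dots$ of its elements has two terms $a_i\preceq a_j$ with $i<j$. Finite graphs are wqo by minors~\cite{RS}, but not by subgraphs, induced subgraphs or induced minors. For these three relations it is known which single graphs can be excluded to recover a wqo. Damaschke~\cite{Dam} settled the case of induced subgraphs, and Ding~\cite{Ding92} that of subgraphs. For the induced minor relation $\linm$, Thomas~\cite{Tho} showed that excluding $K_4$ is enough, and the full answer is due to B{\l}asiok, Kami\'nski, Raymond and Trunck~\cite{BKRT}.

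Two graphs appear in that answer (Figure~\ref{f:two}). The graph $\htg$ consists of a $K_4$ and a fifth vertex with two neighbors in it. The $\gem$ consists of a path on four vertices and a fifth vertex adjacent to all four. The classes excluding them were also studied by Ponomarenko~\cite{Pon} and by Belmonte, Otachi and Schweitzer~\cite{BOS}, with graph isomorphism in view. Recently Dallard and Schnyder~\cite{DS} characterized the graphs excluding the $\gem$ exactly. The purpose of this paper is to reprove the theorem of~\cite{BKRT} with much less structural analysis than these works contain.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vx] (a) at (0,0) {}; \node[vx] (b) at (1.2,0) {};
\node[vx] (c) at (1.2,1) {}; \node[vx] (d) at (0,1) {};
\node[vx] (e) at (0.6,1.7) {};
\draw (a)--(b)--(c)--(d)--(a)--(c)--(e)--(d)--(b);
\node[vx] (p) at (4,0) {}; \node[vx] (q) at (5,0) {};
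\node[vx] (r) at (6,0) {}; \node[vx] (s) at (7,0) {};
\node[vx] (t) at (5.5,1.7) {};
\draw (t)--(p)--(q)--(r)--(s)--(t) (q)--(t)--(r);
\end{tikzpicture}
\caption{$\htg$ and the $\gem$. Their complements are $P_3+2K_1$ and $P_4+K_1$.}
\label{f:two}
\end{figure}

\section{The dichotomy and two decompositions}

We prove the following statement.

\begin{theorem}[Dichotomy Theorem~\cite{BKRT}]\label{t:main}
For every graph $H$, the graphs without $H$ as an induced minor are wqo by $\linm$ if and only if $H\linm\htg$ or $H\linm\gem$.
\end{theorem}

Necessity comes from three infinite antichains, each of which we verify directly. Most of the simplification is in the other direction.

\paragraph{The two well-quasi-ordered classes.}
Following~\cite{BKRT}, call an induced subgraph of $G$ \emph{basic} if it is a cograph, or a path all of whose internal vertices have degree two in~$G$.

\begin{theorem}[Decomposition without $\htg$]\label{t:deck}
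If $G$ is 2-connected and $\htg\not\linm G$, then
\begin{enumerate}[(i)]
\item $G-x$ has no $K_4$ minor, for some vertex $x$ of degree at most three; or
\item $G-X$ is complete multipartite, for some set $X$ of at most $22$ vertices.
\end{enumerate}
\end{theorem}

\begin{theorem}[Decomposition without the $\gem$]\label{t:decg}
If $G$ is 2-connected and $\gem\not\linm G$, then all components of $G-X$ are basic in $G$, for some set $X$ of at most four vertices.
\end{theorem}

From these we deduce the following results. Labeled wqos are defined in Section~\ref{s:labels}; each of them is in particular a wqo under~$\linm$.

\begin{theorem}\label{t:wqok}
The graphs without $\htg$ as an induced minor form a labeled wqo.
\end{theorem}

\begin{theorem}\label{t:wqog}
The graphs without the $\gem$ as an induced minor form a labeled wqo.
\end{theorem}

\paragraph{Comparison with earlier proofs.}
In~\cite{BKRT}, the decomposition for $\htg$ takes ten lemmas. They classify the graphs in which every $K_4$-subdivision is spanning, and then study how vertices attach to a smallest wheel. Subdivisions and generalized wheels each need their own wqo argument afterwards. We keep the idea of examining the vertices outside a smallest $K_4$-subdivision. Outcome~(i) of Theorem~\ref{t:deck} replaces the classification, and one rerouting step replaces the study of wheels.

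For the $\gem$, both~\cite{BKRT} and~\cite{DS} run a case analysis on cutsets of size two and quote a theorem of Ponomarenko for 3-connected graphs. We need neither. Our proof combines two earlier ideas: the rooted diamond argument of~\cite{BKRT}, which we show applies to every connected cutset, and the way~\cite{BOS} finds an induced path with few vertices of degree at least three. Theorem~\ref{t:decg} is proved in~\cite{BKRT} with six in place of four, and it also follows from the finer result of~\cite{DS}.

No result of \cite{BKRT,BOS,DS,Pon} is assumed. The original proof quotes three known facts on labeled graphs, among them the theorem of Thomas. We use the same three facts and also include their proofs, so that only textbook results are taken for granted.

\paragraph{Organization of the paper.}
Section~\ref{s:prelim} collects the tools. Section~\ref{s:anti} describes the antichains, and Section~\ref{s:dich} derives Theorem~\ref{t:main} from them and from Theorems~\ref{t:wqok} and~\ref{t:wqog}. Sections~\ref{s:k} and~\ref{s:g} treat $\htg$ and the $\gem$. The three known facts are proved in the appendix.

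\section{Preliminaries}\label{s:prelim}

\subsection{Graphs and models}

Graphs are finite and simple. We write $\overline G$ for the complement, $+$ for disjoint union, $P_n$ and $C_n$ for the path and cycle on $n$ vertices, and $K_5^-$ for $K_5$ minus an edge. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them, and $N(U)$ is the set of vertices outside $U$ adjacent to~$U$. We identify a component with its vertex set.

A \emph{cograph} is a graph with no induced $P_4$. A graph is complete multipartite if and only if it has no induced $K_2+K_1$, so such graphs are cographs.

A \emph{model} of $H$ in $G$ is a family of disjoint connected sets $\mu(v)\subseteq V(G)$, for $v\in V(H)$, such that $\mu(u)$ and $\mu(v)$ are adjacent exactly when $uv\in E(H)$. These sets are its \emph{branch sets}. A model exists if and only if $H\linm G$. We let $\excl(H)$ be the class of graphs with no model of~$H$.

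A graph has a $K_4$-model, that is, a $K_4$ minor, if and only if it contains a subdivision of~$K_4$. A nonempty graph without one has a vertex of degree at most two~\cite{Dir}. For standard facts on minors and connectivity see~\cite{Die}. Two constructions will be used repeatedly.

\paragraph{Fans.} Let $G$ be 2-connected, let $x\in V(G)$, and let $T\subseteq V(G)\setminus\{x\}$ with $|T|\ge2$. By Menger's theorem there are two paths from $x$ to $T$ that share only $x$ and meet $T$ only in their last vertices. We call them a \emph{fan} from $x$ to~$T$.

\paragraph{Growing.} Any nonempty family of disjoint connected subsets of a connected set $K$ can be \emph{grown} into a partition of $K$ into connected sets: repeatedly add an uncovered vertex of $K$ to a set adjacent to it.

\subsection{Labels and well-quasi-orders}\label{s:labels}

An infinite sequence is \emph{bad} if it has no terms $a_i\preceq a_j$ with $i<j$. In a wqo, every infinite sequence has an infinite nondecreasing subsequence. Finite unions and finite products of wqos are wqos. Higman's lemma~\cite{Hig} states that if $\Sigma$ is a wqo, then so is the set $\Sigma^\star$ of finite sequences over $\Sigma$, where one sequence is below another if it is termwise below a subsequence of it.

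A \emph{$\Sigma$-labeled} graph $G$ carries a map $\lambda_G\colon V(G)\to\Sigma$. For labeled graphs, a model of $H$ in $G$ must also specify an \emph{anchor} $\varphi(v)\in\mu(v)$ for each $v\in V(H)$, such that $\lambda_H(v)\preceq\lambda_G(\varphi(v))$. Models compose, so this defines a quasi-order, again written~$\linm$. A class is a \emph{labeled wqo} if its $\Sigma$-labeled members are wqo by $\linm$ for every wqo~$\Sigma$.

Here are the three known facts, in the form in which the appendix proves them.

\begin{proposition}[see \cite{Dam,AL}]\label{p:co}
Cographs labeled by a wqo are wqo by induced subgraphs, that is, by models whose branch sets are singletons.
\end{proposition}

\begin{proposition}[see \cite{FHR}]\label{p:blocks}
A class closed under vertex deletion is a labeled wqo if its 2-connected members form a labeled wqo.
\end{proposition}

\begin{proposition}[see \cite{Tho}]\label{p:sp}
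The graphs with no $K_4$ minor form a labeled wqo.
\end{proposition}

\subsection{Adding a few vertices}

\begin{lemma}\label{l:add}
For every integer $k$, each of the following classes is a labeled wqo:
\begin{enumerate}[(a)]
\item the graphs $G$ with a vertex $x$ of degree at most $k$ such that $G-x$ has no $K_4$ minor;
\item the graphs $G$ with a set $X$ of at most $k$ vertices such that all components of $G-X$ are basic in~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_1,G_2,\dots$ be graphs from one of these classes, labeled by a wqo $\Sigma$. In case~(a) put $X=\{x\}$. After passing to a subsequence and renaming vertices, all the $G_i$ have the same set $X$, inducing the same unlabeled graph, and the label of each vertex of $X$ is nondecreasing in~$i$. In case~(a) we also make the degree of $x$ constant.

Append to the label of each $v\notin X$ the set $N(v)\cap X$, and compare these sets by equality. The new labels lie in a wqo $\Sigma'$. For $i<j$, a $\Sigma'$-labeled model of $G_i-X$ in $G_j-X$ extends, by the identity on $X$, to a model of $G_i$ in $G_j$, provided that
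\begin{equation}\label{e:anchor}
\text{in each branch set, no vertex other than the anchor has a neighbor in $X$.}
\end{equation}
It remains to find such a model.

(a) Proposition~\ref{p:sp} gives a model of $G_i-x$ in $G_j-x$ for some $i<j$. The anchor map sends the neighbors of $x$ in $G_i$ injectively to its neighbors in $G_j$. As the degrees agree, every neighbor of $x$ in $G_j$ is an anchor, and \eqref{e:anchor} holds.

(b) Each $G_i-X$ is the disjoint union of a possibly empty cograph and of paths on at least four vertices whose internal vertices have no neighbor in~$X$. Orient each path and encode it by its first label, its sequence of internal labels and its last label. If one code is below another in $\Sigma'\times(\Sigma')^\star\times\Sigma'$, the first path has a model in the second: the matched vertices are the anchors, and every other vertex joins the nearest anchor before it. Both ends are anchors, so \eqref{e:anchor} holds for this model. By Proposition~\ref{p:co} and Higman's lemma, the pairs formed by the cograph and the list of codes are wqo. This gives the required model for some $i<j$.
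\end{proof}

\section{Three antichains for induced minors}\label{s:anti}

The first antichain is taken from~\cite{BKRT}.

\begin{lemma}\label{l:holes}
The graphs $\overline{C_n}$, $n\ge3$, form an antichain. If $H\linm\overline{C_n}$ and $|V(H)|<n$, then $\overline H$ is a disjoint union of paths.
\end{lemma}

\begin{proof}
Choosing one vertex in each branch set of a model of $H$ in $\overline{C_n}$ exhibits $\overline H$ as a subgraph of~$C_n$. Both claims follow.
\end{proof}

A graph is \emph{split} if its vertex set can be partitioned into a clique and an independent set. Split graphs play a similar role in the dichotomies of~\cite{BOS}; here they replace the interval graphs of Ding~\cite{Ding98} used in~\cite{BKRT}. For $n\ge3$, let $S_n$ be the complement of the complete $n$-sun. It has a clique $\{k_1,\dots,k_n\}$ and an independent set $\{s_1,\dots,s_n\}$, and $s_i$ is adjacent to every $k_j$ except $k_i$ and $k_{i+1}$, with indices modulo~$n$.

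\begin{lemma}\label{l:split}
The graphs $S_n$ form an antichain, and all their induced minors are split.
\end{lemma}

\begin{proof}
In a model of $H$ in $S_n$, the branch sets that meet the clique are pairwise adjacent, and the others are single vertices of the independent set. This partitions $H$ into a clique and an independent set.

If $H=S_m$, this partition is the defining one. Indeed, no $s_i$ lies on the clique side, since it has two adjacent non-neighbors. Every $k_j$ then does, since it is adjacent to some~$s_i$. The non-edges between the two sides form a $C_{2m}$ in $S_m$ and a $C_{2n}$ in~$S_n$. Choosing a clique vertex in each $\mu(k_j)$ embeds the first cycle in the second, so $m=n$.
\end{proof}

An antichain avoiding $K_5^-$ was found by Matou\v{s}ek, Ne\v{s}et\v{r}il and Thomas~\cite{MNT}. The one below follows their idea of chaining wheels, and is arranged to be easy to check. For $n\ge1$, let $L_n$ have an independent set $\{h,a_0,\dots,a_n\}$ and, for $1\le i\le n$, two further vertices $b_i,b_i'$, each with neighborhood $\{h,a_{i-1},a_i\}$. The graph $L_n-h$ is outerplanar, so $L_n$ is planar. Obtain $M_n$ by attaching four copies of $K_{3,3}$ to $L_n$, each by identifying a single vertex: one copy at $a_0$, one at $a_n$, and two at $h$ (Figure~\ref{f:m}).

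\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \x/\y in {-0.7/0,6.7/0,2.3/2.3,3.7/2.3}{
  \draw[fill=black!10] (\x,\y) ellipse (0.7 and 0.33);
  \node at (\x,\y) {\footnotesize $K_{3,3}$};}
\node[vx,label=above:$h$] (h) at (3,2.3) {};
\foreach \i in {0,1,2,3}{\node[vx,label=below:$a_{\i}$] (a\i) at (2*\i,0) {};}
\foreach \i/\j in {1/0,2/1,3/2}{
  \node[vx] (b\i) at (2*\i-1.2,0.5) {};
  \node[vx] (c\i) at (2*\i-0.8,-0.5) {};
  \draw (a\j)--(b\i)--(a\i)--(c\i)--(a\j) (b\i)--(h)--(c\i);}
\end{tikzpicture}
\caption{The graph $M_3$.}
\label{f:m}
\end{figure}

\begin{lemma}\label{l:chain}
The graphs $M_n$ form an antichain, and none of them has a $K_5^-$ minor.
\end{lemma}

\begin{proof}
With all edges $ha_i$ added, $M_n$ is built from five-vertex wheels and copies of $K_{3,3}$ by successive gluings along a vertex or an edge. A 3-connected minor of such a graph is a minor of one of the pieces. The five-vertex minors of the pieces have at most eight edges, whereas $K_5^-$ is 3-connected and has nine.

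Let $\mu$ be a model of $M_m$ in $M_n$, and let $F$ be one of the four copies of $K_{3,3}$ in $M_m$, attached at~$r$. As $F$ is 2-connected, its branch sets restrict to a model of $F$ in one block of~$M_n$. This block is nonplanar, so it is a copy $F'$ of $K_{3,3}$, attached at some~$r'$. Each of the six branch sets contains exactly one vertex of~$F'$. The five that avoid $r'$ are therefore single vertices of degree three. Since $r$ has larger degree, $r'\in\mu(r)$.

Distinct copies $F$ give distinct copies $F'$, so the four copies in $M_m$ correspond bijectively to those in~$M_n$. Only $h$ carries two copies. Hence $h\in\mu(h)$, and $\mu(a_0),\mu(a_m)$ contain $a_0,a_n$ in some order.

Each $\mu(a_i)$ avoids $h$ and its neighbors. It also avoids the vertices outside $L_n$, which all belong to other branch sets. So it is a single vertex $a_{f(i)}$. The sets $\mu(b_i)$ and $\mu(b_i')$ both link $a_{f(i-1)}$ to $a_{f(i)}$ in $M_n-h$, so both contain every $a_j$ with $j$ strictly between $f(i-1)$ and~$f(i)$. They are disjoint, so $|f(i)-f(i-1)|=1$. As $f$ is injective and $\{f(0),f(m)\}=\{0,n\}$, we get $m=n$.
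\end{proof}

\section{The dichotomy theorem}\label{s:dich}

\begin{proof}[Proof of Theorem~\ref{t:main}, given Theorems~\ref{t:wqok} and~\ref{t:wqog}]
If $H\linm\htg$ or $H\linm\gem$, then $\excl(H)$ is contained in $\excl(\htg)$ or $\excl(\gem)$, and so is wqo.

Conversely, let $\excl(H)$ be wqo, with $H$ nonempty. Then $H$ is an induced minor of all but finitely many members of each antichain above. By Lemma~\ref{l:holes}, $\overline H$ is a disjoint union of paths. By Lemma~\ref{l:split}, $H$ has no induced $C_4$, so $\overline H$ has no induced $2K_2$. Thus $\overline H=P_k+jK_1$ with $1\le k\le4$ and $j\geq 0$.

By Lemma~\ref{l:chain}, any five vertices of $\overline H$ span at least two edges. If $k=4$, this forces $j\le1$, and $\overline H$ is an induced subgraph of $P_4+K_1$. It forces $j\le2$ if $k\in\{2,3\}$, and $j\le3$ if $k=1$; in these cases $\overline H$ is an induced subgraph of $P_3+2K_1$. So $H$ is an induced subgraph of the $\gem$ or of~$\htg$.
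\end{proof}

\section{Graphs excluding \texorpdfstring{$\htg$}{K4-hat}}\label{s:k}

\subsection{The decomposition}

It is shown in~\cite{BKRT} that, in the graphs considered here, a vertex outside a $K_4$-subdivision has three neighbors on it. We count branch sets instead of neighbors. This allows an outside vertex to take the place of a branch set.

\begin{lemma}\label{l:three}
Let $G\in\excl(\htg)$ be 2-connected, and let $(B_1,B_2,B_3,B_4)$ be a $K_4$-model in~$G$. Every vertex $x$ outside the model is adjacent to at least three of its branch sets.
\end{lemma}

\begin{proof}
Since $\htg\not\linm G$, no $K_4$-model in $G-x$ has exactly two branch sets adjacent to~$x$. Suppose that $x$ is adjacent to at most one $B_i$. Grow the branch sets into a partition of the connected graph $G-x$. Each step raises the number of branch sets adjacent to $x$ by at most one, and this number is never two. So in the end we have, say, $N(x)\subseteq B_1$.

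Take a fan from $x$ to $B_2\cup B_3\cup B_4$. The interiors of its two paths are nonempty and lie in~$B_1$. Grow them into a partition $(A,A')$ of~$B_1$. The sets $A$ and $A'$ are adjacent to each other, and both are adjacent to~$x$. Each of them is adjacent to at least one of $B_2,B_3,B_4$, and each of these three sets is adjacent to $A$ or~$A'$. We can therefore choose the names so that $A$ is adjacent to $B_2$ and $B_3$, and $A'$ to~$B_4$. Now $(A,B_2,B_3,B_4\cup A')$ is a $K_4$-model with exactly two branch sets adjacent to $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:deck}]
Suppose first that, for every vertex $y$, the graph $G-y$ has no $K_4$ minor. Pick any $y$, and a vertex $x$ of degree at most two in $G-y$. Then $x$ satisfies~(i).

Otherwise, let $S$ be a $K_4$-subdivision in $G$ with as few vertices as possible, and put $X=V(S)$. There is a vertex $x\notin X$, and every $K_4$-model in $G$ uses at least $|X|$ vertices. Let $v_1,\dots,v_4$ be the vertices of degree three in~$S$.

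We claim that each of the six subdivided edges of $S$ has at most three internal vertices. Suppose that $v_1p_1\dots p_kv_2$ is one with $k\ge4$. Partition $X$ into a $K_4$-model with $B_1=\{v_1,p_1\}$, by giving to $B_j$, for $j\geq 2$, the rest of the subdivided edge from $v_1$ to $v_j$, and giving the interior of each other subdivided edge to one of its ends. If $x$ were not adjacent to $B_1$, then by Lemma~\ref{l:three} $(\{x\},B_2,B_3,B_4)$ would be a $K_4$-model on $|X|-1$ vertices. So $x$ has a neighbor in $\{v_1,p_1\}$, and by symmetry one in $\{p_k,v_2\}$. Rerouting the subdivided edge through $x$ leaves it with at most three internal vertices, against the choice of~$S$. This proves the claim, and $|X|\le4+6\cdot3=22$.

Finally, fix a $K_4$-model $(B_1,B_2,B_3,B_4)$ within $X$, and suppose that three vertices outside $X$ induce $K_2+K_1$. By Lemma~\ref{l:three} each of them misses at most one branch set. So some branch set, say $B_4$, is adjacent to all three, and so is $B_1\cup B_2\cup B_3$. These two sets and the three vertices form a model of $\htg$, a contradiction. Hence $G-X$ is complete multipartite.
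\end{proof}

\subsection{From the decomposition to well-quasi-ordering}

\begin{proof}[Proof of Theorem~\ref{t:wqok}]
By Theorem~\ref{t:deck}, every 2-connected graph of $\excl(\htg)$ lies in one of the two classes of Lemma~\ref{l:add}, with $k=22$. Apply Proposition~\ref{p:blocks}.
\end{proof}

\section{Graphs excluding the \texorpdfstring{$\gem$}{Gem}}\label{s:g}

\subsection{The decomposition}

\begin{remark}\label{r:four}
In a graph of $\excl(\gem)$, a connected set $U$ disjoint from an induced path has at most three neighbors on that path. Otherwise we obtain the $\gem$ by contracting $U$ to a vertex and a subpath to four neighbors of~$U$. In particular, $N(U)$ induces a cograph.
\end{remark}

\begin{lemma}\label{l:cut}
Let $G\in\excl(\gem)$ be 2-connected, and let $Z$ be a connected set such that $G-Z$ has at least two components. Then every component $D$ of $G-Z$ is basic in~$G$.
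\end{lemma}

\begin{proof}
We first reduce everything outside $D$ to a triangle. Pick $x$ in another component of $G-Z$, and let $K$ be the component of $G-D-x$ containing~$Z$. We have $N(D)\subseteq Z$ and $|N(D)|\ge2$. Take a fan from $x$ to $N(D)$. Its paths avoid $D$, so apart from $x$ they lie in~$K$. Remove $x$ from both and grow them into a partition of~$K$. Contract the two parts to vertices $u$ and $v$, and delete all vertices outside $D\cup\{u,v,x\}$.

In the resulting graph $G'\in\excl(\gem)$, the vertices $u,v,x$ form a triangle, $x$ has no neighbor in $D$, and both $u$ and $v$ have one. The graph $G'$ is 2-connected. Indeed, none of $u,v,x$ is a cutvertex, and for $d\in D$ every component of $D-d$ is adjacent to $\{u,v\}$, because $G-d$ is connected. From now on we work in~$G'$. The following is the rooted diamond obstruction of~\cite{BKRT}.
\begin{itemize}
\item[$(*)$] There are no disjoint, pairwise adjacent, connected sets $U,P,B\subseteq D\cup\{u\}$ such that $u\in U$ and $v$ is adjacent to $P$ but not to~$B$.
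\end{itemize}
Otherwise $\{x\},\{v\},P,B$ would be a model of $P_4$ with all four sets adjacent to $U$, giving a $\gem$. The same holds with $u$ and $v$ exchanged.

If $D\subseteq N(\{u,v\})$, then $D$ is a cograph by Remark~\ref{r:four}. So assume that some $z\in D$ is adjacent to neither $u$ nor~$v$. A fan from $z$ to $\{u,v\}$ gives a path from $u$ to $v$ through $z$ with interior in~$D$. Let $Q$ be a shortest such path. It has at least three internal vertices.

\smallskip\noindent\emph{The only chord of $Q$ is $uv$.}
By minimality, any other chord $ab$ has $a$ strictly before $z$ and $b$ strictly after~$z$. By symmetry we may assume $b\ne v$. Let $U$ consist of the vertices of $Q$ before $z$, let $P$ consist of those strictly between $z$ and $v$, and let $B=\{z\}$. These sets contradict~$(*)$.

\smallskip\noindent\emph{The path $Q$ covers $D$.}
Suppose that $B$ is a component of $D-V(Q)$. It has at least two neighbors on $Q$, as $G'$ is 2-connected. One of them is an internal vertex $q$ of $Q$, as $D$ is connected. Suppose that $B$ is not adjacent to $v$, and let $a$ be its first neighbor along~$Q$. Then $(*)$ fails with $U$ the subpath from $u$ to $a$ and $P$ the set of vertices strictly between $a$ and~$v$. So $B$ is adjacent to $v$, and likewise to~$u$. By symmetry we may assume that $q$ is not the successor $u'$ of $u$ on~$Q$. The connected set $B\cup\{u\}$ now has four neighbors $u',q,v,x$ on the induced path formed by $Q-u$ and~$x$. This contradicts Remark~\ref{r:four}.

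\smallskip
Thus $D$ is the interior of~$Q$. It is an induced path whose internal vertices are adjacent to neither $u$ nor $v$, so they have degree two in~$G$.
\end{proof}

It remains to find a connected cutset. The choice below is adapted from~\cite{BOS}.

\begin{proof}[Proof of Theorem~\ref{t:decg}]
Cographs and cycles satisfy the theorem, so assume that $G$ is neither. Call a vertex \emph{branching} if its degree is at least three. We find an induced path $Z$, with at most two branching internal vertices, such that $G-Z$ has at least two components.

\smallskip\noindent\emph{First case: some induced path has two branching internal vertices.}
Let $Z$ be a shortest such path; it has exactly two. These two vertices and the two ends of $Z$ all have neighbors outside~$Z$. By Remark~\ref{r:four}, $G-Z$ has at least two components.

\smallskip\noindent\emph{Second case: there is no such path.}
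Since $G$ has an induced $P_4$, it has a vertex $b$ of degree two. Let $Z$ be a shortest path in $G-b$ between the two neighbors of~$b$. It is induced, so it has at most one branching internal vertex. One component of $G-Z$ is $\{b\}$, and there is another because $G$ is not a cycle.

\smallskip
Let $X$ consist of the ends of $Z$ and its branching internal vertices, so that $|X|\le4$. Each component of $G-X$ is either a subpath of $Z$ made of vertices of degree two, or a component of $G-Z$. The former are basic by definition, and the latter by Lemma~\ref{l:cut}.
\end{proof}

\subsection{From the decomposition to well-quasi-ordering}

\begin{proof}[Proof of Theorem~\ref{t:wqog}]
By Theorem~\ref{t:decg} and Lemma~\ref{l:add}(b), the 2-connected graphs of $\excl(\gem)$ form a labeled wqo. Apply Proposition~\ref{p:blocks}.
\end{proof}

\section{Concluding remarks}

Our decompositions record only what the wqo argument needs. Theorem~\ref{t:deck} says less about the sparse graphs of $\excl(\htg)$ than its counterpart in~\cite{BKRT}, and we have not tried to lower the constant~$22$. For an exact description of $\excl(\gem)$, see~\cite{DS}.

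Some restriction on the added vertices is needed in Lemma~\ref{l:add}. The graphs $M_n$ form an antichain, although $M_n-\{h,a_0,a_n\}$ has no $K_4$ minor. The arXiv version of~\cite{BKRT} concludes the $\gem$ case with a lemma that allows a bounded number of arbitrary vertices to be added to a labeled wqo, and this example shows that the lemma is stated too generally. The difficulty is that a contraction may create an unwanted edge to an added vertex. Condition~\eqref{e:anchor} rules this out, so the dichotomy is unaffected.

\appendix
\section{Proofs of the three known facts}

All three proofs use the minimal bad sequence argument of Nash-Williams~\cite{NW}, and we claim no novelty for them. Labels come from a fixed wqo~$\Sigma$.

\begin{lemma}\label{l:mbs}
Let $(A,\preceq)$ be a quasi-order in which each element $a$ has a size in $\mathbb N$ and a set of \emph{parts} in~$A$. Assume that every part $p$ of $a$ has smaller size than $a$ and satisfies $p\preceq a$. If $A$ is not a wqo, then it has a bad sequence such that the set of all parts of its terms is a wqo.
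\end{lemma}

\begin{proof}
Choose $a_1,a_2,\dots$ in turn, each of least size such that $a_1,\dots,a_i$ starts a bad sequence. The resulting sequence is bad. Suppose that $p_1,p_2,\dots$ is bad, where $p_j$ is a part of $a_{f(j)}$. After dropping initial terms, $f(1)$ is the least value of~$f$. Then $a_1,\dots,a_{f(1)-1},p_1,p_2,\dots$ is bad, since $a_i\preceq p_j$ with $i<f(1)$ would give $a_i\preceq a_{f(j)}$. This contradicts the choice of $a_{f(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:co}]
A cograph with at least two vertices is the disjoint union or the join of two smaller cographs~\cite{CLS}. Take these as its parts. In a bad sequence given by Lemma~\ref{l:mbs}, only finitely many terms have fewer than two vertices, so infinitely many are formed by the same operation. Their pairs of parts are wqo and the operation is monotone, a contradiction.
\end{proof}

In the next two proofs, graphs have one terminal or an ordered pair of terminals. Terminals carry no label. In a model, the anchor of each terminal must be the corresponding terminal of the host.

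\begin{proof}[Proof of Proposition~\ref{p:blocks}]
By Higman's lemma it is enough to treat connected graphs. Taking a product with $\Sigma$, it is enough to treat connected graphs $G$ with one terminal~$r$. If $G$ has at least two vertices, fix a block $B$ containing~$r$. For $v\in V(B)$, let $G_v$ be the component of $G-E(B)$ containing $v$, with terminal~$v$. These are the parts of~$G$. They have fewer vertices than $G$, and contracting a path of $B$ from $r$ to $v$ shows that $G_v\linm G$.

Suppose that Lemma~\ref{l:mbs} gives a bad sequence, and discard its one-vertex term if there is one. In each term, label every $v\in V(B)$ by $(\lambda_G(v),G_v)$, where $\lambda_G(r)$ is a new symbol comparable only to itself. These labels lie in a wqo, and each $B$ is $K_2$ or a 2-connected member of the class. So there are a term $G$ and a later term $G'$ whose chosen blocks admit a labeled model $(\mu,\varphi)$ of $B$ in~$B'$. The new symbol forces $\varphi(r)$ to be the terminal of~$G'$.

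For each $v\in V(B)$, take a model of $G_v$ in $G'_{\varphi(v)}$, and add $\mu(v)$ to the branch set of~$v$. The graphs $G'_{\varphi(v)}$ are disjoint, and each is attached to the rest of $G'$ only through its terminal. Hence these models together form a model of $G$ in $G'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sp}]
Call a graph with two terminals \emph{closed} if they are adjacent, and \emph{open} otherwise. Let $N^+$ denote $N$ with its terminals made adjacent. The \emph{networks} are the graphs generated from the single edge by three operations:
\begin{itemize}
\item series composition, which identifies the second terminal of one network with the first terminal of another, and turns this vertex into a labeled non-terminal;
\item parallel composition of two open networks, which identifies corresponding terminals;
\item the map $N\mapsto N^+$, for open $N$.
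\end{itemize}
The first two operations produce open networks. By Duffin's theorem~\cite{Duf}, a 2-connected graph with no $K_4$ minor is a two-terminal series-parallel graph with respect to the ends of any edge. Being simple, it is a network, because a parallel composition with a single edge can be performed after the other parallel compositions on the same terminals. By Proposition~\ref{p:blocks}, and a product with $\Sigma^2$ for the labels of the terminals, it suffices to show that closed networks are wqo.

The size of a network is its number of edges. For each network other than the edge, fix one way of obtaining it by an operation. Call the operands its \emph{children}, and define its \emph{descendants} by iterating. We use three observations.
\begin{enumerate}[(1)]
\item The two compositions are monotone in their operands and in the new label: take the union of the models. The map $N\mapsto N^+$ is monotone on all networks: keep the same model.
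\item If $M$ is a child of an open network $N$, then $M\linm N$. In the parallel case, delete the non-terminals of the other child. In the series case, contract a path between the terminals of the other child and delete the rest of that child.
\item If $M$ is a child of any network $N$, then $M^+\linm N^+$. This follows from (1) and (2) if $N$ is open, and $M^+=N^+$ if $N$ is closed. By transitivity, $M\linm N$ whenever $M$ is a closed descendant of a closed network~$N$.
\end{enumerate}

Suppose that closed networks are not wqo. By (3) and Lemma~\ref{l:mbs}, there is a bad sequence $N_1,N_2,\dots$ of closed networks whose closed descendants form a wqo. Let $\mathcal D$ be the set of all descendants of the $N_i$.

We claim that $\mathcal D$ is a wqo. If not, apply Lemma~\ref{l:mbs} to $\mathcal D$, letting the parts of an open network be its children, as (2) permits, and giving closed networks no parts. The resulting bad sequence has only finitely many closed terms. So infinitely many of its terms are formed by the same composition, from operands and labels that lie in wqos. This contradicts~(1), and the claim follows.

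All the $N_i$, except possibly one single edge, have the form $M^+$ with $M\in\mathcal D$. By (1) and the claim, the sequence $N_1,N_2,\dots$ is not bad, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AL} A.~Atminas and V.~Lozin. Labelled induced subgraphs and well-quasi-ordering. \emph{Order}, 32:313--328, 2015.

\bibitem{BOS} R.~Belmonte, Y.~Otachi, and P.~Schweitzer. Induced minor free graphs: isomorphism and clique-width. \emph{Algorithmica}, 80:29--47, 2018. arXiv:1605.08540.

\bibitem{BKRT} J.~B{\l}asiok, M.~Kami\'nski, J.-F.~Raymond, and T.~Trunck. Induced minors and well-quasi-ordering. \emph{J. Combin. Theory Ser. B}, 134:110--142, 2019. arXiv:1510.07135.

\bibitem{CLS} D.~G.~Corneil, H.~Lerchs, and L.~Stewart Burlingham. Complement reducible graphs. \emph{Discrete Appl. Math.}, 3:163--174, 1981.

\bibitem{DS} C.~Dallard and C.~Schnyder. The structure of Gem-induced-minor-free graphs. arXiv:2612.05586, 2026.

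\bibitem{Dam} P.~Damaschke. Induced subgraphs and well-quasi-ordering. \emph{J. Graph Theory}, 14:427--435, 1990.

\bibitem{Die} R.~Diestel. \emph{Graph Theory}. Springer, fifth edition, 2017.

\bibitem{Ding92} G.~Ding. Subgraphs and well-quasi-ordering. \emph{J. Graph Theory}, 16:489--502, 1992.

\bibitem{Ding98} G.~Ding. Chordal graphs, interval graphs, and wqo. \emph{J. Graph Theory}, 28:105--114, 1998.

\bibitem{Dir} G.~A.~Dirac. A property of 4-chromatic graphs and some remarks on critical graphs. \emph{J. London Math. Soc.}, 27:85--92, 1952.

\bibitem{Duf} R.~J.~Duffin. Topology of series-parallel networks. \emph{J. Math. Anal. Appl.}, 10:303--318, 1965.

\bibitem{FHR} M.~R.~Fellows, D.~Hermelin, and F.~A.~Rosamond. Well quasi orders in subclasses of bounded treewidth graphs and their algorithmic applications. \emph{Algorithmica}, 64:3--18, 2012. Preliminary version in IWPEC 2009.

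\bibitem{Hig} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem{MNT} J.~Matou\v{s}ek, J.~Ne\v{s}et\v{r}il, and R.~Thomas. On polynomial time decidability of induced-minor-closed classes. \emph{Comment. Math. Univ. Carolin.}, 29:703--710, 1988.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams. On well-quasi-ordering finite trees. \emph{Proc. Cambridge Philos. Soc.}, 59:833--835, 1963.

\bibitem{Pon} I.~N.~Ponomarenko. The isomorphism problem for classes of graphs closed under contraction. \emph{J. Soviet Math.}, 55:1621--1643, 1991.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B}, 92:325--357, 2004.

\bibitem{Tho} R.~Thomas. Graphs without $K_4$ and well-quasi-ordering. \emph{J. Combin. Theory Ser. B}, 38:240--247, 1985.

\end{thebibliography}
\end{document}
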